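\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\aes}{a_{\emptyset}}
\newcommand{\GASP}{\mathsf{GASP}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Approximate Core Stability in Group Activity Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the group activity selection problem, $n$ agents rank pairs of the form
(activity, group size) and have to be divided among $p$ activities. Core stable
assignments need not exist. We call an assignment $\alpha$-core stable if every
possible deviation by a group of size $k$ appeals to fewer than $\alpha k$ agents,
and we ask which $\alpha$ can always be guaranteed. For arbitrary preferences we achieve
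$\alpha=O(\log(np))$ in polynomial time, and we show that a logarithmic factor is
necessary even in single-peaked anonymous hedonic games. Our main results show that,
when agents weakly prefer larger groups, the dependence on the population disappears.
There is always an assignment in which each alternative of size $k$ appeals to only
$O(k\log k\,(\log\log k)^2)$ agents, however many agents and activities there are.
If the relevant group sizes are within a constant factor of each other, an
$O(\log\log p)$-core stable assignment exists, however large the groups are.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a university offers a long list of evening classes, all in the same time
slot, and that a class runs only if ten students attend it. The students rank the classes.
Whatever the university decides, there may be ten students who would all rather leave
their classes and start a cancelled one. If they do so, other classes fall below the
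minimum, and the students who are left behind start looking for alternatives in turn.
Such instability is sometimes unavoidable, but its scale matters. A cancelled class that is
wanted by slightly more students than it needs is a minor flaw. One that is wanted by
a thousand times as many is a serious one. Can the university always avoid the latter,
and does this become harder as the university grows?

The {\em Group Activity Selection Problem} ($\GASP$) of Darmann, Elkind, Kurz, Lang,
Schauer and Woeginger~\cite{gasp} models such situations: agents have preferences over
pairs (activity, group size). It contains anonymous hedonic games as a special case.
Darmann et al.\ concentrate on approval preferences, for which they observe that the weak
core is never empty, and they leave general preferences for future work. For general preferences,
the known results are largely negative. The core can be empty even in single-peaked
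anonymous games~\cite{bks}. Deciding whether it is non-empty is NP-hard for anonymous
games~\cite{ballester}, and for $\GASP$ with two activities~\cite{ibe}. Non-existence and hardness
also arise when group sizes matter only through lower quotas~\cite{bfim,bh}.

In this paper, we ask how much stability can be guaranteed in {\em every} instance. We keep
preferences ordinal, respect group sizes exactly, and disregard no agent. The only relaxation
is that a deviation of size $k$ counts as blocking only if it appeals to at least $\alpha k$ agents.
We prove the following.
\begin{enumerate}
\item For arbitrary preferences, $\alpha=O(\log(np))$ can be achieved in polynomial time
(Theorem~\ref{thm:general}), and $\alpha=\Omega(\log n)$ is necessary
(Theorem~\ref{thm:lower}). In particular, the optimal guarantee for anonymous hedonic
games is $\Theta(\log n)$.
\item For increasing preferences, one assignment achieves the factor
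$O(\log k\,(\log\log k)^2)$ for all sizes $k$ simultaneously. This depends on neither
$n$ nor $p$ (Theorem~\ref{thm:free}).
\item For increasing preferences whose relevant sizes lie within a factor $\rho$ of each
other, $\alpha=O(\log\rho+\log\log p)$ suffices. This depends on neither $n$ nor $k$
(Theorem~\ref{thm:loglog}).
\end{enumerate}
Thus, if classes need {\em exactly} ten students, the unavoidable instability grows
without bound as the university grows. If they need {\em at least} ten, it is bounded by
an absolute constant. Results (2) and (3) are existence theorems, and we do not know whether
their factors are optimal.

We know of no earlier guarantees of this kind for $\GASP$ or for anonymous hedonic games.
Classical approximate cores of large games~\cite{kw} rely on a bounded number of agent
types. Recent relaxations for hedonic games bound the fraction of coalitions that
block~\cite{ffkv}, or the cardinal gain from blocking~\cite{dp}. Our relaxation is modelled on the
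approximately stable committees of Jiang, Munagala and Wang~\cite{jmw}, which is
the closest earlier work. They obtain a constant factor under one global budget
by repeatedly rounding stable lotteries~\cite{cjmw}, spending more and more per head on the
voters who remain unsatisfied. In our setting, every group has to be sustained by its own members,
so such cross-subsidies are unavailable. Each round of their scheme would then add a fixed amount
to $\alpha$, and there are logarithmically many rounds. Results (2) and (3) avoid rounds altogether.
Support requirements for the selected options also appear in elections with
thresholds~\cite{dflp} and in matching with committee preferences~\cite{snl}.

Like work on near-feasible stable matchings~\cite{nv,csaji}, result (2) rounds a fractional
solution obtained from Scarf's lemma. The error of iterative rounding is linear in the
coalition size, which is too large for our purposes, so we combine it with the Lov\'asz
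Local Lemma. For result (3), even an error that is logarithmic in the coalition size is too large. There we
start from an equilibrium of an entry game played by the alternatives, and we use the
Local Lemma to obtain concentration while allowing bad events to occur.

\section{Formal Model}\label{sec:model}

We use the model of~\cite{gasp}. Throughout, $\log$ denotes the binary logarithm. We make no
attempt to optimize constants.

\begin{definition}
An instance of $\GASP$ consists of a set $N$ of $n$ {\em agents}, a set $A^*$ of $p$
{\em activities}, and a {\em void activity} $\aes$. Let $X^*=A^*\times\{1,\dots,n\}$.
Each agent $i$ has a weak order $\succeq_i$ over the set of {\em alternatives}
$X=X^*\cup\{\aes\}$. For $x=(a,k)\in X^*$, we call $k_x=k$ the {\em size} of $x$.
\end{definition}

\subsection{Special Cases}
Preferences are increasing when additional participants do no harm, for instance because
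they share a fixed cost.

\begin{definition}
An instance is {\em increasing} if $(a,k+1)\succeq_i(a,k)$ for all $i$, $a$ and $k<n$.
An increasing instance has {\em size range} $[k_0,k_1]$, where $1\le k_0\le k_1\le n$, if for all $i$ and $a$ we have
$\aes\succeq_i(a,k)$ for $k<k_0$, and $(a,k)\sim_i(a,k_1)$ for $k>k_1$.
\end{definition}

For example, suppose that each activity has a lower quota, and that agents care only about the
activity once its quota is met~\cite{bh}. Then the size range runs from the smallest quota
to the largest. With a common quota, as in our example or in elections with a
threshold, we have $k_0=k_1$.

\subsection{$\GASP$ and Hedonic Games}
We call an activity {\em copyable} if $A^*$ contains $n+1$ copies of it, which all agents regard
as interchangeable. Some copy is then always unused. An anonymous hedonic game is an
instance with a single copyable activity. It is {\em single-peaked} if each agent's
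preferences over the sizes $1,\dots,n$ are single-peaked.

\section{Solution Concepts}\label{sec:concepts}

An {\em assignment} is a mapping $\pi:N\to A^*\cup\{\aes\}$. Let $\pi^a$ be the set of
agents assigned to $a$. Agent $i$ obtains the alternative $\pi[i]=(a,|\pi^a|)$ if
$\pi(i)=a\in A^*$, and $\pi[i]=\aes$ otherwise. The assignment is {\em individually
rational} if $\pi[i]\succeq_i\aes$ for all $i$. The {\em demand} for $x\in X^*$ is
\[
D_\pi(x)=\{i\in N\mid x\succ_i\pi[i]\}.
\]
As in the usual definition of the core of $\GASP$~\cite{darmann,ibe}, a deviating group may
take over an activity only if it includes all current participants of that activity. Accordingly,
$(a,k)$ is {\em available} at $\pi$ if $\pi^a\subseteq D_\pi(a,k)$ and $|\pi^a|\le k$.
Note that this forces $|\pi^a|<k$.

\begin{definition}
An individually rational assignment $\pi$ is {\em $\alpha$-core stable} if
$|D_\pi(x)|<\alpha k_x$ for every alternative $x$ that is available at $\pi$.
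\end{definition}

For $\alpha=1$ this is core stability, which can fail in very simple increasing instances.

\begin{example}[\cite{bh}]
There are three agents and three activities, each with lower quota two. Agent $i$ accepts
only $a_i$ and $a_{i+1}$ (indices modulo three), and prefers $a_i$. If nothing runs, any two
agents block. Otherwise, by symmetry, $a_1$ runs with agents $1$ and $3$, and then agents
$2$ and $3$ block with $a_3$.
\end{example}

Our proofs use two auxiliary notions. For each agent $i$, break the ties in $\succeq_i$
arbitrarily to get a linear order $>_i$, and let $X_i=\{x\in X^*\mid x>_i\aes\}$.

\begin{definition}
Let $Y\subseteq X^*$, and write $Y_i=Y\cap X_i$. A {\em plan} over $Y$ is a mapping $\sigma$ with
$\sigma(i)\in Y_i\cup\{\aes\}$ for all $i\in N$. It is {\em viable} if each $x\in Y$ is
given either to no agent or to at least $k_x$ agents. We set
$D_\sigma(x)=\{i\mid x>_i\sigma(i)\}$.
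\end{definition}

\begin{proposition}\label{prop:plan}
In an increasing instance, every viable plan $\sigma$ yields an individually rational
assignment $\pi$ with $D_\pi(x)\subseteq D_\sigma(x)$ for all $x\in X^*$.
\end{proposition}
\begin{proof}
Assign each agent to the activity named in $\sigma(i)$. If $\sigma(i)=(a,k)$, then
$|\pi^a|\ge k$. Hence $\pi[i]\succeq_i\sigma(i)\succeq_i\aes$ for all $i$, which gives both claims.
\end{proof}

The second notion is a fractional version of the core. Fix $R\subseteq N$, $Y\subseteq X^*$,
and positive integers $s_x$ for $x\in Y$. A {\em team} is a pair $e=(x,S)$, where $x\in Y$ and
$S\subseteq R$ consists of $s_x$ agents $i$ with $x\in Y_i$. Given weights on teams,
the {\em load} of an agent is the total weight of the teams containing her.

\begin{proposition}\label{prop:scarf}
There are weights $z_e\ge0$ on the teams such that all loads are at most $1$ and the
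following holds for each $x\in Y$. With fewer than $s_x$ exceptions, every agent $i\in R$
with $x\in Y_i$ satisfies
\begin{equation}\label{eq:sat}
\sum_{(x',S):\ i\in S,\ x'\ge_i x}z_{(x',S)}=1.
\end{equation}
\end{proposition}
\begin{proof}
We use Scarf's lemma~\cite{scarf} in the form given by Aharoni and Fleiner~\cite{af}.
Suppose that each vertex of a finite hypergraph (parallel edges are allowed) linearly orders the edges containing it.
Then there are non-negative edge weights, with total at most $1$ at each vertex, such that every edge $e$ has a
vertex at which the edges ranked at least as high as $e$ have total weight $1$.
Apply this to the teams, where agent $i$ orders her teams according to $>_i$ and breaks ties
arbitrarily. If there were $s_x$ exceptions for $x$, they would form a team with no such vertex.
\end{proof}

\section{Finding Stable Outcomes}\label{sec:results}

We first settle the case of arbitrary preferences, starting with the negative result.
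We then turn to increasing preferences.

\subsection{Arbitrary Preferences: A Lower Bound}
Our construction has a parity obstruction at every level of a ternary tree. Nested odd sets
play a similar role in the lower bound of Huang and Kavitha~\cite{hk} for near-popular matchings.

\begin{theorem}\label{thm:lower}
For every $h\ge1$, there are instances of both of the following kinds that have no
$\frac{h+1}{18}$-core stable assignment:
\begin{enumerate}
\item[(a)] a single-peaked anonymous hedonic game with $n=27^h$ agents;
\item[(b)] for any $\ell\ge1$, an instance with $n=3^h\ell$ agents and $3^h$ copyable
activities, in which only groups of size exactly $2\ell$ are acceptable.
\end{enumerate}
\end{theorem}
\begin{proof}
Number the leaves of the complete ternary tree of height $h$ from left to right as
$0,\dots,3^h-1$. Let $\delta(u,v)$ be the height of the lowest common ancestor of the leaves
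$u$ and $v$. Place $\ell$ agents at each leaf, where $\ell=9^h$ in case (a).
Each leaf $v$ defines a {\em type} of group. In case (a), a group has type $v$ if its size
is $2\ell+v$. In case (b), each leaf has its own copyable activity, and a group has type $v$ if it
performs the activity of $v$ and has size $2\ell$.

An agent at $u$ prefers type $v$ to type $v'$ whenever $\delta(u,v)<\delta(u,v')$, and she
prefers all types to all other alternatives. In case (a), the sets
$\{2\ell+v\mid\delta(u,v)\le j\}$, $j=0,\dots,h$, are nested intervals, so these preferences can be completed to
a strict single-peaked order over sizes.

Fix an assignment. The {\em cost} of an agent at $u$ is $\delta(u,v)$ if her group has type
$v$, and $h+1$ if she is not in a group of any type. Let $n_j$ be the number of agents whose cost
exceeds $j$. Consider a node of height $j\in\{0,\dots,h\}$, and let $V$ be the set of leaves below it.
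Let $P$ be the set of agents placed in $V$, and let $Q$ be the set of agents in groups whose type is in $V$.
If there are $g$ such groups, then $g\le3^h/2$ and $|Q|=2\ell g+r$. Here
$0\le r\le3^hg\le\ell/2$ in case (a), and $r=0$ in case (b). Since $|P|=3^j\ell$ is an odd
multiple of $\ell$, we get $|P\triangle Q|\ge\ell/2$.

Every agent in $P\triangle Q$ has cost greater than $j$, and each agent lies in this set for at
most two nodes of height $j$. Hence $n_j\ge3^{h-j}\ell/4$. An agent of cost $c\ge1$ prefers at
least $3^{c-1}\ge\frac23\sum_{j<c}3^j$ types to her current alternative. Therefore, the demands for the $3^h$
types have total size at least
\[
\frac23\sum_{j=0}^h3^jn_j\ \ge\ \frac{(h+1)3^h\ell}{6}.
\]
So some type is demanded by at least $(h+1)\ell/6$ agents. Its size is at most $3\ell$, and it is
available on an unused copy of its activity.
\end{proof}

\subsection{Arbitrary Preferences: An Algorithm}
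The matching upper bound does not require activities to be copyable. The algorithm settles
agents a few at a time, guided by a linear program and by multiplicative weights.

\begin{theorem}\label{thm:general}
Every instance of $\GASP$ has an $8\log(4n^3p)$-core stable assignment, and such an
assignment can be found in polynomial time.
\end{theorem}
\begin{proof}
We maintain an individually rational assignment $\pi$ and a set $R$ of {\em unsettled} agents,
all of whom are assigned to $\aes$. Initially, $R=N$. Let $Y$ be the set of alternatives available at $\pi$.
A step either settles one agent at $\aes$, or picks $(a,k)\in Y$ and settles $k-|\pi^a|$
agents by adding them to $\pi^a$. In the latter case the earlier participants of $a$ become
better off. So settled agents never become worse off, and $Y$ can only shrink. Each
$x\in Y$ has a weight $w_x$, initially $1$, and we write $\Phi=\sum_{x\in Y}w_x$.

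To choose a step, let $r=|R|$. Compute numbers $y_x\ge0$, $x\in Y$, such that, with
$y_i(x)=\sum_{x'\in Y:\,x'\ge_ix}y_{x'}$,
\[
\sum_{x\in Y}k_xy_x\le\frac r2,\qquad
\sum_{i\in R:\ x\in Y_i}\max\{0,\,2-y_i(x)\}\le8k_x\quad\text{for all }x\in Y.
\]
This can be written as a linear program of polynomial size. To see that it is feasible, apply
Proposition~\ref{prop:scarf} with $s_x=4k_x$ and set $y_x=2\sum_Sz_{(x,S)}$. Then
$\sum_xk_xy_x$ is half of the total load, and each of the other sums has fewer than $4k_x$
non-zero terms.

The set $T_x=\{i\in R\mid x\in Y_i,\ y_i(x)<1\}$ has size at most $8k_x$. Call
$x\in Y_i\cup\{\aes\}$ {\em safe} for $i\in R$ if $\sum_{x'\in Y:\,x'>_ix}y_{x'}<1$. In that case
\begin{equation}\label{eq:safe}
i\in T_{x'}\quad\text{for every }x'\in Y\text{ with }x'>_ix.
\end{equation}
Let $c_i=\sum_{x\in Y:\,i\in T_x}w_x/(8k_x)$, and call $i\in R$ {\em cheap} if $c_i\le2\Phi/r$.
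Since $\sum_ic_i\le\Phi$, more than $r/2$ agents are cheap.

If $\aes$ is safe for some cheap agent, we settle her at $\aes$. Otherwise, for each cheap
agent, the safe alternatives have total $y$-value at least $1$. Hence
\[
\sum_{x\in Y}y_x\cdot|\{i\mid i\text{ is cheap and }x\text{ is safe for }i\}|
>\frac r2\ge\sum_{x\in Y}k_xy_x .
\]
So some $(a,k)\in Y$ is safe for more than $k$ cheap agents, and we add $k-|\pi^a|$ of them to
$\pi^a$. Individual rationality is preserved. Let $S$ be the set of agents settled in
this step. We multiply each $w_x$ by $1+|S\cap T_x|/(8k_x)$. The new value of $\Phi$ is at most
\[
\Phi+\sum_{i\in S}c_i\le\Phi\Bigl(1+\frac{2|S|}r\Bigr)
\le\Phi\prod_{j=r-|S|+1}^{r}\Bigl(1+\frac2j\Bigr).
\]
After at most $n$ steps we have $R=\emptyset$ and $\Phi\le np\,(n+1)(n+2)/2<4n^3p$.

Let $x$ be available at the end, and hence throughout. By~\eqref{eq:safe}, every agent in $D_\pi(x)$
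belonged to $T_x$ in the step in which she was settled. Since $1+t\ge2^t$ for $t\in[0,1]$, we get
$2^{|D_\pi(x)|/(8k_x)}\le w_x<4n^3p$.
\end{proof}

\subsection{Increasing Preferences: A Bound Independent of the Population}
We use three standard tools; see~\cite{as} for the first two.

{\em Chernoff--Bernstein bounds.} If $Z$ is a sum of independent Bernoulli variables and $\Ex Z=\mu$, then
$\Pr[Z\le\mu/2]\le e^{-\mu/8}$, and $\Pr[Z\ge u]\le2^{-u}$ for $u\ge6\mu$. Moreover,
$\Pr[|Z-\mu|\ge u]\le2\exp(-u^2/(2\mu+2u/3))$ for $u>0$.

{\em The Local Lemma.} Consider finitely many events, each determined by a set of variables from an
independent family. Two distinct events are {\em neighbors} if these sets intersect. Suppose that there are numbers
$\xi_E\in[0,1)$ with $\Pr[E]\le\xi_E\prod(1-\xi_{E'})$ for all $E$, where the product is over the
neighbors $E'$ of $E$. Then with positive probability no event occurs. Moreover, $E$ has probability at most
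$\xi_E$ conditioned on the non-occurrence of any set of other events. The hypothesis can be met if,
for some $\Delta\ge 2$, each event has fewer than $\Delta$ neighbors and probability at most $1/(e\Delta)$.

{\em Beck--Fiala rounding}~\cite{bf}. If all edges of a hypergraph have size at most $s$,
then any real edge weights can be rounded up or down to integers so that the total weight at each
vertex changes by at most $s$.

\smallskip
Let $f(k)=2^{16}\log(4k)\,(\log\log(4k))^2$.

\begin{theorem}\label{thm:free}
Every increasing instance has an individually rational assignment $\pi$ such that
$|D_\pi(a,k)|<k f(k)$ for every alternative $(a,k)$, whether available or not.
\end{theorem}

We take a fractional solution whose teams are larger than necessary. From it we select teams that cover
{\em all} fully loaded agents, so that nobody is left over for a second round. The selected teams
overlap, but so little that each of them can keep enough members for itself. Similar uses of the Local Lemma
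appear in low-congestion routing~\cite{llrs} and in max-min allocation~\cite{feige}. The following
rounding lemma is of that type, and we include a proof.

\begin{lemma}\label{lem:round}
Consider a finite hypergraph with edges of size at most $s$, where $s\ge2$, and weights $z_e\ge0$.
Let $d_i=\sum_{e\ni i}z_e$. There are integers $\hat z_e\ge0$, with $\hat z_e=0$ whenever $z_e=0$, such that
\[
\Bigl|\sum_{e\ni i}\hat z_e-d_i\Bigr|\le\frac{d_i}2+60\log s\quad\text{for every vertex }i.
\]
\end{lemma}
\begin{proof}
Apply Beck--Fiala rounding to the numbers $sz_e$, obtaining integers $m_e$. Create $m_e$
tokens for each edge $e$, and say that they belong to every vertex of $e$. The number of tokens of $i$
differs from $sd_i$ by at most $s$. Keep each token independently with probability $1/s$, and let $\hat z_e$ be the
number of kept tokens of $e$.

Let $L=\lceil150\ln s\rceil$. Split the tokens of each vertex $i$ into at most $(d_i+1)/L+1$ blocks,
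each with at most $sL$ tokens. A block is {\em bad} if its number of kept tokens differs from its
expectation by more than $L/2$. This expectation is at most $L$, so a block is bad with probability at most
$2e^{-L/10}\le2s^{-15}$. Each block shares tokens with fewer than $s^2L$ other blocks, and
$2eL\le s^{13}$. By the Local Lemma, there is an outcome with no bad block. In this outcome, the error at $i$ is at most
\[
1+\frac L2\Bigl(\frac{d_i+1}L+1\Bigr)=\frac{d_i}2+\frac{L+3}2\le\frac{d_i}2+60\log s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:classes}
Let $Y\subseteq X^*$ be partitioned into classes $Y^1,Y^2,\dots$, and let $K_j,L_j$ be positive
integers such that $k_x\le K_j$ for all $x\in Y^j$ and
\begin{equation}\label{eq:sum}
\sum_j\frac{60\log(2L_jK_j)}{L_j}<\frac12.
\end{equation}
Then there is a viable plan $\sigma$ over $Y$ with $|D_\sigma(x)|<2L_jk_x$ for all $j$ and all $x\in Y^j$.
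\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:scarf} with $R=N$ and $s_x=2L_jk_x$ for $x\in Y^j$. Let
$\ell_i\le1$ be the load of agent $i$. For each $j$, apply Lemma~\ref{lem:round} to the teams of
class $j$, with weights $L_jz_e$ and $s=2L_jK_j$, and set $z'_e=\hat z_e/L_j$. Let $\ell'_i$ be the load of $i$ under
$z'$. Summing the errors over all classes gives $|\ell'_i-\ell_i|<\ell_i/2+1/2$. Hence
$\ell'_i<2$ for all $i$, and $\ell'_i>0$ whenever $\ell_i=1$.

Call a team $e$ {\em selected} if $z'_e>0$. If $e$ is selected and has class $j$, then $z'_e\ge1/L_j$ and $z_e>0$.
Let every member of such a team send it $1/(2L_j)$ units of flow. Each selected team
$(x,S)$ receives $k_x$ units, and agent $i$ sends at most $\ell'_i/2<1$ units in total. By integrality of
bipartite flows, we can give each selected team $(x,S)$ exactly $k_x$ of its members, using no agent twice.
Every other agent joins some selected team that contains her, if there is one. Let $\sigma(i)$ be the
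alternative of $i$'s team, or $\aes$ if she has no team. This plan is viable.

Suppose that $i$ and $x$ satisfy~\eqref{eq:sat}. Then $\ell_i=1$, so $i$ has a team. Moreover, every team
$(x',S)$ that contains $i$ and has positive $z$-weight satisfies $x'\ge_ix$. Hence $\sigma(i)\ge_ix$. Thus
$D_\sigma(x)$ contains only the exceptions allowed by Proposition~\ref{prop:scarf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For $j\ge1$, let $K_j=2^{2^j}$ and $L_j=2^{12}j^22^j$. Put each $x\in X^*$ in the first class $j$
with $k_x\le K_j$. We have $\log(2L_jK_j)=13+2\log j+j+2^j\le8\cdot2^j$, so the sum
in~\eqref{eq:sum} is at most $\frac{480}{4096}\cdot\frac{\pi^2}6<\frac12$. If $x$ is in class $j$, then
$2^j\le2\log(4k_x)$ and $j\le2\log\log(4k_x)$, so $2L_j\le f(k_x)$. The theorem now follows from
Lemma~\ref{lem:classes} and Proposition~\ref{prop:plan}.
\end{proof}

Monotonicity was used only in the last step, and Lemma~\ref{lem:classes} holds for arbitrary positive
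integers $k_x$. As a consequence, the dependence on $n$ in Theorem~\ref{thm:lower} disappears, for all
preferences, as soon as every group has one spare seat.

\begin{corollary}
In every instance in which all activities are copyable, we can form disjoint groups and label them with alternatives
so that the following holds, where agents outside all groups have the label $\aes$. A group labelled $(a,k)$ has $k$ or
$k+1$ members, all of whom weakly prefer $(a,k)$ to $\aes$. For every $(a,k)$, fewer than $k^2f(k^2)$ agents
strictly prefer $(a,k)$ to their own label. If a group labelled $(a,k)$ may instead have between $k$ and $2k-1$ members,
the bound improves to $kf(k)$.
\end{corollary}
\begin{proof}
Construct the plan from the proof of Theorem~\ref{thm:free} with $k_x^2$ in place of $k_x$. Any set of at least
$k^2$ agents can be split into groups of sizes $k$ and $k+1$. For the last statement, use $k_x$ itself: any set of at
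least $k$ agents can be split into groups of sizes between $k$ and $2k-1$.
\end{proof}

\subsection{Increasing Preferences: A Doubly Logarithmic Bound}
Theorem~\ref{thm:free} is strongest for small groups. Our last result applies to groups of any size.

\begin{theorem}\label{thm:loglog}
Every increasing instance with size range $[k_0,k_1]$ has an individually rational assignment $\pi$
such that, for every alternative $(a,k)$,
\[
|D_\pi(a,k)|\le Ck\Bigl(\log\frac{k_1}{k_0}+\log\log(4p)\Bigr),
\]
where $C$ is an absolute constant. In particular, if all activities have the same lower quota,
then an $O(\log\log(4p))$-core stable assignment exists.
\end{theorem}

The factor $\log k$ in the previous proof was the price of protecting every single agent. We now allow some
agents to be unlucky, and ensure only that they are not concentrated in the demand for any one alternative.
Independent sampling does not achieve this, since many agents may depend on the same few random choices.
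We therefore mark a random sample of the bad events, and forbid only the marked ones. Such marking
was used in~\cite{hss,hs} to avoid a large fraction of the bad events. We need the fact that it also gives
exponential tail bounds for the events that remain.

\begin{lemma}\label{lem:soft}
Let $\mathcal E$ be a finite family of events determined by finitely many independent discrete variables. Let
$\theta_E\in[0,1)$ and $\xi_E\in[0,\frac12]$ satisfy
\[
\theta_E\Pr[E]\le\xi_E\prod_{E'\text{ a neighbor of }E}(1-\xi_{E'})\quad\text{for all }E\in\mathcal E.
\]
Let $H>0$, and fix fewer than $e^H$ subfamilies of $\mathcal E$. Then there is an outcome of positive
probability in which each of these subfamilies $J$ satisfies
\[
\sum_{E\in J:\ E\text{ occurs}}\theta_E\ \le\ H+2\sum_{E\in J}\xi_E.
\]
\end{lemma}
\begin{proof}
Mark each $E$ independently with probability $\theta_E$. For $J\subseteq\mathcal E$, let
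$Z(J)=\Ex\prod_{E\in J}(1-\theta_E\mathbf 1_E)$. This is the probability that no marked event in $J$
occurs. The Local Lemma applies to the events ``$E$ is marked and occurs''. It shows that $Z(\mathcal E)>0$ and,
adding the events of $J$ one at a time, that
$Z(\mathcal E)\ge Z(\mathcal E\setminus J)\prod_{E\in J}(1-\xi_E)$.

Let $\nu$ be the distribution of the original variables conditioned on no marked event occurring.
It has density $\prod_{E\in\mathcal E}(1-\theta_E\mathbf 1_E)/Z(\mathcal E)$ with respect to their
original distribution. Since $e^\theta\le(1-\theta)^{-1}$,
\[
\Ex_\nu\exp\Bigl(\sum_{E\in J}\theta_E\mathbf 1_E\Bigr)
\le\Ex_\nu\prod_{E\in J}(1-\theta_E\mathbf 1_E)^{-1}
=\frac{Z(\mathcal E\setminus J)}{Z(\mathcal E)}
\le\exp\Bigl(2\sum_{E\in J}\xi_E\Bigr).
\]
By Markov's inequality, the claimed bound fails for $J$ with $\nu$-probability at most $e^{-H}$.
A union bound completes the proof.
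\end{proof}

We also need a different fractional solution, one that provides fallback options for unlucky agents.
Fix a set $Y\subseteq X^*$ of $m\ge1$ alternatives. For $q\in[0,1]^Y$ and $x\in Y_i$, define
\[
w_i(x)=\prod_{x'\in Y:\ x'>_ix}(1-q_{x'}),\qquad F(x)=\sum_{i:\ x\in Y_i}w_i(x).
\]
If each other alternative $x'$ is offered independently with probability $q_{x'}$, then $F(x)$ is the
expected number of agents that $x$ would attract.

\begin{lemma}\label{lem:entry}
Let $s_0>0$ and $\rho\ge1$, and let $s_x\in[s_0,\rho s_0]$ for $x\in Y$. Put $H=\ln(16m\rho)$ and $M=54H^2$.
There is a vector $q\in[0,1]^Y$ such that, for all $x\in Y$:
\begin{enumerate}
\item[(i)] if $q_x<1$, then $F(x)\le3s_x$;
\item[(ii)] if $q_x>0$, then $F(x)\ge s_x/3$ and $1-q_x\le e^{-1/M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the game in which each $x\in Y$ decides whether to enter, and each agent $i$ then chooses her
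best entrant in $Y_i$, if there is one. An entrant $x$ earns the number of agents who choose it, minus $s_x$. Staying out
earns $0$. Let $q$ be the vector of entry probabilities in a mixed Nash equilibrium. Then $q_x<1$ implies
$F(x)\le s_x$, and $q_x>0$ implies $F(x)\ge s_x$.

It remains to remove the small positive entries. Let $y_x=-\ln(1-q_x)\in[0,\infty]$. If $y_x\ge1/M$, put
$y'_x=y_x$. Otherwise, independently, put $y'_x=1/M$ with probability $My_x$, and $y'_x=0$ with the
remaining probability. Let $q'_x=1-e^{-y'_x}$, and define $w'_i$ and $F'$ from $q'$. Note that
$q'_x<1$ implies $q_x<1$, and $q'_x>0$ implies $q_x>0$.

Let $N_1$ be the set of agents $i$ for which $Y_i$ is non-empty and its best element $x$ has $q_x<1$. Each of them
contributes $1$ to the corresponding $F(x)$, so $|N_1|\le m\rho s_0$. For all other agents, $w'_i=w_i$.
Call $i\in N_1$ {\em accurate} if, for all $x\in Y_i$, the numbers $\max\{w_i(x),e^{-H}\}$ and
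$\max\{w'_i(x),e^{-H}\}$ are within a factor of $2$ of each other.

Fix $i$ and $x\in Y_i$. We can write $-\ln w'_i(x)=d+Z$ and $-\ln w_i(x)=d+\mu$, where $d\in[0,\infty]$ is
deterministic, $MZ$ is a sum of independent Bernoulli variables, and $\mu=\Ex Z$. If $\mu\le2H$, then
$|Z-\mu|\le\frac12$ except with probability at most $2e^{-M/(18H)}=2e^{-3H}$. If $\mu>2H$, then $Z\ge H$
except with probability at most $e^{-MH/4}\le e^{-3H}$. Outside these exceptional events, the condition for $x$ holds.
So the expected number of inaccurate agents is at most $m\rho s_0\cdot m\cdot2e^{-3H}\le s_0/8$.
Fix an outcome with at most $s_0/8$ inaccurate agents.

An accurate agent has $w'_i(x)\le2w_i(x)+2e^{-H}$, and $2e^{-H}|N_1|\le s_0/8$. Hence
$F'(x)\le2F(x)+s_0/4$, and by symmetry $F(x)\le2F'(x)+s_0/4$. Thus $q'$ satisfies (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:main}
Let $Y$ consist of $m$ alternatives with sizes in $[k_0,\rho k_0]$, where $k_0\ge1$, and let $H=\ln(16m\rho)$.
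There is a viable plan $\sigma$ over $Y$ with $|D_\sigma(x)|=O(k_x\log(\rho H))$ for all $x\in Y$.
\end{lemma}
\begin{proof}
If $k_0<4H$, apply Lemma~\ref{lem:classes} with a single class, $K=\lceil4\rho H\rceil$ and
$L=\lceil2^{11}\log K\rceil$. Condition~\eqref{eq:sum} holds because $\log(2LK)\le14\log K$, and we are done.
So assume that $k_0\ge4H$. Set
\[
\lambda=\lceil\log(2^{16}\rho H^3)\rceil,\qquad s_x=144\lambda k_x,\qquad
s_0=144\lambda k_0,\qquad\theta=\frac{12H}{s_0}<1.
\]
Take $q$ and $M$ from Lemma~\ref{lem:entry}. For $x\in Y_i$, let $v_i(x)=(1-q_x)w_i(x)$. By (i),
\begin{equation}\label{eq:v}
\sum_{i:\ x\in Y_i}v_i(x)\le3s_x\quad\text{for all }x\in Y.
\end{equation}
Form a random set $W\subseteq Y$ by including each $x$ independently with probability
$\min\{1,\lambda q_x\}$. The variables of this experiment correspond to the alternatives with $0<\lambda q_x<1$,
which we call {\em undecided}. We will first choose a good outcome $W$, and then distribute the agents over $W$.

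\smallskip\noindent{\em Step 1: the bad events.}
For an agent $i$ and an integer $t\ge0$, define the {\em band}
\[
B_i(t)=\{x\in Y_i\mid q_x>0,\ 2^{-t-1}<w_i(x)\le2^{-t}\}.
\]
The product of $1-q_x$ over all elements of a band except its $>_i$-worst one exceeds $1/2$.
Hence, by (ii), a band has at most $1+M\ln2\le M$ elements. For the same reason, the expected size of its intersection with
$W$ is at most $1+\lambda\ln2\le\lambda$. We consider two kinds of events.
\begin{itemize}
\item The event $C_{i,t}$ says that $|W\cap B_i(t)|>6\lambda$. In this case we call the band
{\em crowded}. We have $\Pr[C_{i,t}]\le2^{-\lambda}$.
\item The event $G_{i,t}$ is defined when $t\ge1$ and $\prod_{x\in Y_i}(1-q_x)\le2^{-t}$. It says
that $W$ is disjoint from $B_i(0)\cup\dots\cup B_i(t-1)$. The product of $1-q_x$ over this union is at most $2^{-t}$, and
$1-\min\{1,\lambda q_x\}\le(1-q_x)^\lambda$. Hence $\Pr[G_{i,t}]\le2^{-\lambda t}$.
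\end{itemize}
Only finitely many of these events are used below, and they form the family $\mathcal E$. Set
\[
\theta_{C_{i,t}}=\theta2^{-t},\quad\xi_{C_{i,t}}=\theta2^{-t}2^{1-\lambda},\qquad
\theta_{G_{i,t}}=\theta,\quad\xi_{G_{i,t}}=\theta2^{(1-\lambda)t}.
\]

We check the hypothesis of Lemma~\ref{lem:soft}. Let $x$ be undecided. If $x\in B_i(t)$, the only events of agent $i$
that involve $x$ are $C_{i,t}$ and the events $G_{i,t'}$ with $t'>t$. Their $\xi$-values sum to at most
$3\theta2^{1-\lambda}2^{-t}\le12\theta2^{-\lambda}w_i(x)$. By (i), the total $\xi$-value of all events involving $x$ is
therefore at most
\[
12\theta2^{-\lambda}\cdot3\rho s_0=432\rho H2^{-\lambda}\le\frac1{2M}.
\]
So the events that involve an undecided element of a given band have total $\xi$-value at most $1/2$, and the
product of $1-\xi$ over these events is at least $1/2$. Consequently, the product over the neighbors is at least $1/2$ for
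$C_{i,t}$, and at least $2^{-t}$ for $G_{i,t}$. This is what Lemma~\ref{lem:soft} requires.

\smallskip\noindent{\em Step 2: choosing $W$.}
If $v_i(x)>0$, let $t_i(x)=\lfloor\log(1/v_i(x))\rfloor$, so that $v_i(x)\le2^{-t_i(x)}<2v_i(x)$. For each $x\in Y$,
consider the families
\[
J_x=\{G_{i,t_i(x)}\mid x\in Y_i,\ 0<v_i(x)\le\tfrac12\},\qquad
J'_x=\{C_{i,t}\mid x\in B_i(t)\},
\]
where events with different indices are regarded as different. As $2m<e^H$, Lemma~\ref{lem:soft} gives an outcome $W$
that satisfies its conclusion for all these families. This outcome has positive probability, so $W$
contains every $x$ with $q_x=1$ and no $x$ with $q_x=0$. We claim that it has two properties.
\begin{enumerate}
\item[(P1)] For each $x\in Y$, at most $19s_x$ agents $i$ with $x\in Y_i$ have no $x'\in W$ with $x'\ge_ix$.
\item[(P2)] For each $x\in W$, the sum of $w_i(x)$ over the agents $i$ for whom $x$ lies in an uncrowded band
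is at least $s_x/6$.
\end{enumerate}

Consider an agent $i$ counted in (P1). Then $v_i(x)>0$, as otherwise some $x'\ge_ix$ has $q_{x'}=1$.
By~\eqref{eq:v}, at most $6s_x$ agents have $v_i(x)>1/2$. Suppose that $v_i(x)\le1/2$. Every $x'\in B_i(t)$ with $t<t_i(x)$
has $w_i(x')>2^{-t_i(x)}\ge v_i(x)$, and hence $x'\ge_ix$. So $G_{i,t_i(x)}$ occurs. Its $\xi$-value is at most
$2\theta v_i(x)$, so $\sum_{E\in J_x}\xi_E\le6\theta s_x$ by~\eqref{eq:v}. Thus at most $H/\theta+12s_x\le13s_x$ events of $J_x$
occur, which proves (P1).

For (P2), note that $F(x)\ge s_x/3$ by (ii), and that $\sum_{E\in J'_x}\xi_E\le\theta2^{2-\lambda}F(x)$. Hence the sum of
$w_i(x)$ over the agents for whom $x$ lies in a crowded band is at most
\[
\frac H\theta+2^{3-\lambda}F(x)\le\frac{s_0}{12}+\frac{F(x)}4\le\frac{F(x)}2.
\]
Since $x$ lies in a band of every agent with $w_i(x)>0$, this proves (P2).

\smallskip\noindent{\em Step 3: distributing the agents.}
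Fix $W$. Independently of the others, each agent $i$ is {\em drafted} for at most one alternative. If
$x\in W$ lies in an uncrowded band of $i$, she is drafted for $x$ with probability $w_i(x)/(12\lambda)$. The band
$B_i(t)$ accounts for probability at most $2^{-t-1}$, so these probabilities sum to at most $1$. A drafted agent
receives the alternative for which she was drafted. Any other agent $i$ receives her best alternative in $W\cap Y_i$, or
$\aes$ if this set is empty. Call the resulting plan $\sigma$.

By (P2), the expected number of agents drafted for $x\in W$ is at least $s_x/(72\lambda)=2k_x$. So at least $k_x$ agents
are drafted for $x$, except with probability at most $e^{-k_x/4}\le e^{-H}$.

Now let $x\in Y_i$. Every $x'\in Y_i$ with $x>_ix'$ has $w_i(x')\le v_i(x)$. If $v_i(x)=0$, such an $x'$ lies in no band of $i$.
Otherwise, it can lie only in a band $B_i(t)$ with $t\ge t_i(x)$. In both cases, $i$ is drafted for an alternative
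below $x$ with probability at most $2v_i(x)$. By~\eqref{eq:v}, the expected number of drafted agents in $D_\sigma(x)$ is at
most $6s_x$. So their number is less than $36s_x$, except with probability at most $2^{-36s_x}\le e^{-H}$.

Since $2me^{-H}<1$, some outcome avoids all these exceptions. For this outcome $\sigma$ is viable. By (P1),
$D_\sigma(x)$ contains at most $19s_x$ undrafted agents. Hence $|D_\sigma(x)|<55s_x=O(k_x\log(\rho H))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
Let $\rho=k_1/k_0$. Let $Y$ consist of the alternatives whose size is $k_1$ or has the form $2^jk_0<k_1$ for an integer $j\ge0$.
Then $m\le p(\log\rho+2)\le2p\rho$, so $\log(\rho H)=O(\log\rho+\log\log(4p))$. Lemma~\ref{lem:main} and
Proposition~\ref{prop:plan} give an individually rational assignment $\pi$ that satisfies the required bound on $Y$.
Consider any other alternative $(a,k)$. If $k<k_0$, then $D_\pi(a,k)=\emptyset$. If $k>k_1$, then
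$D_\pi(a,k)=D_\pi(a,k_1)$. Otherwise, there is some $(a,k')\in Y$ with $k\le k'\le2k$, and
$D_\pi(a,k)\subseteq D_\pi(a,k')$ because preferences are increasing.
\end{proof}

\section{Conclusions and Future Work}

We have shown that every group activity selection instance admits an approximately core stable
assignment. The optimal factor for arbitrary preferences is logarithmic, and it can be achieved
efficiently. Under increasing preferences, the factor does not depend on the number of agents at all.

Several questions remain. The main one is whether an absolute constant suffices for increasing
preferences; we have no super-constant lower bound for this case. A first step would be to remove
the dependence on $k_1/k_0$ from Theorem~\ref{thm:loglog}. Second, Theorems~\ref{thm:free}
and~\ref{thm:loglog} rely on fixed-point arguments, and we do not know how to achieve their guarantees in polynomial time.
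Finally, our assignments need not be Nash stable, since an agent who is needed in one group may
prefer another. It would be interesting to know whether Nash stability can be added
without making the factor depend on the population.

\end{document}
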